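\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Elementary bounds for the number of simple knots of genus 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count simple $n$-knots, $n\equiv 1 \pmod 4$, with Alexander polynomial $mt^2+(1-2m)t+m$ for $0<|m|\le X$. Miller proved that the total is $o(X^{3/2})$, and that prime values of $m$ contribute $O(X^{3/2}/\log X)$. We give short elementary proofs of both bounds, and of her lower bound for prime $m$, without class groups or estimates for class numbers. We represent each knot by a Seifert matrix whose upper left entry is as small as possible. Unless that entry is small compared with $\sqrt X$, the matrix must avoid a set of residue classes modulo $p^2$ of density $\gg 1/p$ for every large prime $p$. The bound on the total then follows from the divergence of $\sum 1/p$.
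\end{abstract}

\maketitle

\section{Introduction}

This paper gives simpler proofs of the bounds of Miller \cite{miller} on the number of simple knots of genus 1. An $n$-knot is an oriented, locally flat copy of $S^n$ in the oriented sphere $S^{n+2}$. It is \emph{simple} if its complement has the homotopy groups of a circle in degrees up to $(n-1)/2$. We take $n\equiv 1\pmod 4$ throughout. For $n\ge5$ such knots are classified by their Alexander module with its Blanchfield pairing, and the possible modules with pairing are the same as for classical knots.

\subsection{Questions and Heuristics}
For $n \ge 5$, a simple $n$-knot has genus 1 exactly when its Alexander polynomial is
\[
\Delta_m=mt^2+(1-2m)t+m=m(t-1)^2+t
\]
for some integer $m\ne0$. Let $K(m)$ be the number of isomorphism classes of Alexander modules with pairing that have this polynomial. For any fixed $n\ge5$, this is also the number of simple $n$-knots with polynomial $\Delta_m$. (The value $m=0$ gives only the zero module, and we omit it.)

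\begin{question}
How fast does $T(X)=\sum_{0<|m|\le X}K(m)$ grow?
\end{question}

From the Cohen--Lenstra heuristics, Miller predicted that $T(X)$ has order $X^{3/2}/\log X$, with the main term coming from positive prime $m$. We do not prove this prediction. Our subject is the three theorems that she proved in its direction.

\subsection{Results}
The theorems below are numbered as in \cite{miller}. The two upper bounds are the main results of that paper.

\begin{thm}\label{prime upper}
Summing over primes $p$, we have $\sum_{p\le X}\bigl(K(p)+K(-p)\bigr)\ll X^{3/2}/\log X$.
\end{thm}

The proof in \cite{miller} applies Rosser's sieve to the lattice points of a three-dimensional region with a cusp, and controls the remainders by Davenport's lemma. We fix two of the three coordinates. What remains is an arithmetic progression, for which a one-paragraph sieve is enough.

\begin{thm}\label{prime lower}
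For large $X$ we have $\sum_{p\le X}K(p)\gg X^{3/2}/(\log X)^3$. In particular, the sum is $\gg X^{3/2-\epsilon}$ for every $\epsilon>0$.
\end{thm}

Miller obtained the second assertion from the Brauer--Siegel theorem, with an ineffective constant. Our constants are effective.

\begin{thm}\label{aggregate}
We have $T(X)=o(X^{3/2})$.
\end{thm}

The simplification is greatest here. The proof in \cite{miller}, which is the only earlier one we know, passes to oriented class groups and sorts quadratic forms by content. For $m<0$ it uses Siegel's mean value theorem for class numbers. For $m>0$ it bounds from below the kernel of a localization map on class groups, and uses Davenport's lemma to discard the $m$ with few prime factors. We replace these steps by one congruence computation, Lemma~\ref{key}, which is indifferent to the sign of $m$ and to the content.

\begin{rem}
Sharper estimates for parts of the sum are known by deeper methods. Miller and Xiao \cite{miller-xiao} proved an asymptotic formula for $\sum_{p\le X}K(p)$, using the class number formula, bilinear character sums and the Siegel--Walfisz theorem. Diao \cite{diao} has improved the classical bound on average class numbers of indefinite forms, which bears on $m<0$. Neither result covers the positive composite $m$ in Theorem~\ref{aggregate}.
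\end{rem}

From topology we use only the classical classification, Theorem~\ref{classification}. From number theory we use the Chinese remainder theorem and the divergence of $\sum 1/p$, together with Chebyshev's bound $\pi(x)\gg x/\log x$ for Theorem~\ref{prime lower}. No result of \cite{miller} is assumed.

\subsection{Acknowledgments}
Two ideas are taken from Miller \cite{miller}: that one should sieve reduced forms, and that prime factors of $m$ cause integral classes to merge. The move in Lemma~\ref{key}(ii) is a neighbor step in the sense of Kneser \cite{kneser}. It corresponds to one of the generators of Miller's kernel; see also the description of $S$-equivalence by Aka, Feller, Miller and Wieser \cite{afmw}. Lemmas~\ref{invert} and~\ref{rigid} are special cases of results of Trotter \cite{trotter}, which we prove directly. Lemma~\ref{BT} is a weak Brun--Titchmarsh inequality, proved by Selberg's method \cite{selberg} as applied to progressions in \cite{vanlint-richert}. The variance argument in Section~\ref{prime section} goes back to Tur\'an \cite{turan}. The main step that we believe to be new is the use of minimal representatives to turn Theorem~\ref{aggregate} into a statement about congruences.

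\section{From knots to triples of integers}

\subsection{Preliminaries on Seifert matrices}
Let $\Lambda=\Z[t,t^{-1}]$, with the involution $\bar t=t^{-1}$, and let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Every $2\times2$ matrix $g$ satisfies $g^TJg=gJg^T=(\det g)J$.

\begin{defn}
In this paper a \emph{Seifert matrix} is an integer matrix $P$ with $P-P^T=J$. We identify Seifert matrices with points of $\Z^3$ by writing
\[
P=[a,b,c]=\begin{pmatrix}a&b+1\\ b&c\end{pmatrix}.
\]
We write $M_P$ for the module $\Lambda^2/(tP-P^T)\Lambda^2$, equipped with the pairing
\[
\langle x,y\rangle=(t-1)\,\bar x^T(tP-P^T)^{-1}y\in\Q(t)/\Lambda .
\]
\end{defn}

For a column vector $v=(x,y)^T$ we have
\[
\det P=ac-b(b+1),\qquad v^TPv=ax^2+(2b+1)xy+cy^2,\qquad \det(tP-P^T)=\Delta_{\det P}.
\]

\begin{thm}[Classification of simple knots \cite{kearton, levine-classification, levine-modules, trotter}]\label{classification}
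Let $n\equiv1\pmod4$ and $m\neq0$. Up to isomorphism, the Alexander modules with pairing of simple $n$-knots with polynomial $\Delta_m$ are exactly the $M_P$ with $\det P=m$. For $n\ge5$, two simple $n$-knots are equivalent if and only if their modules with pairing are isomorphic.
\end{thm}

The references allow matrices of any size. One may always choose the matrix nonsingular \cite[Proposition~1]{levine-classification}, and its size is then $\deg\Delta_m=2$. Exchanging the basis vectors if necessary gives $P-P^T=J$.

Call Seifert matrices $P,P'$ of the same nonzero determinant \emph{equivalent} if $M_P\cong M_{P'}$ as modules with pairing. Thus $K(m)$ is the number of equivalence classes of determinant $m$.

\subsection{Changes of basis over $\Z[1/m]$}

\begin{lemma}\label{invert}
Let $P$ be a Seifert matrix of determinant $m\ne0$, and let $g\in\SL_2(\Z[1/m])$. If $P'=g^TPg$ has integer entries, then it is a Seifert matrix equivalent to $P$.
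\end{lemma}

\begin{proof}
Clearly $P'-P'^T=J$ and $\det P'=m$. In the ring $R=\Lambda/(\Delta_m)$ we have $m(t-1)^2=-t$, so $m$ is a unit and we may regard $g$ as an element of $\SL_2(R)$. Put $W=tP-P^T$. Since $\det W=\Delta_m$, we have $M_P=R^2/WR^2$. Identifying $\Delta_m^{-1}\Lambda/\Lambda$ with $R$, the pairing is $(t-1)\bar x^T\adj(W)y$. Passing to $P'$ replaces $W$ by $g^TWg$ and $\adj(W)$ by $g^{-1}\adj(W)(g^T)^{-1}$. Hence $x\mapsto g^Tx$ is an isomorphism $M_P\to M_{P'}$ that preserves the pairing.
\end{proof}

\subsection{Minimal Seifert matrices}

\begin{defn}
A nonsingular Seifert matrix $[a,b,c]$ is \emph{minimal} if $|a|\le|a'|$ for every $[a',b',c']$ equivalent to it. For $X\ge2$, let
\[
\mathcal F(X)=\{[a,b,c] : |2b+1|\le|a|\le|c|,\ |ac|\le 2X\}.
\]
\end{defn}

In $\mathcal F(X)$ we have $1\le|a|\le\sqrt{2X}$. For each $a$ there are at most $2|a|$ choices of $b$ and at most $4X/|a|$ choices of $c$, so at most $8X$ matrices.

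\begin{lemma}\label{reduce}
All but $O(X)$ of the equivalence classes with $0<|m|\le X$ contain a minimal matrix that lies in $\mathcal F(X)$.
\end{lemma}

\begin{proof}
This is Lagrange's reduction. Choose a minimal $[a,b,c]$ in the class. Taking $g=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ and $g=J$ in Lemma~\ref{invert} gives the equivalent matrices
\[
[a,\ b+ka,\ c+k(2b+1)+k^2a]\qquad\text{and}\qquad[c,\ -b-1,\ a].
\]
If $a=0$, the first move lets us assume $|c|\le|2b+1|=\sqrt{1-4m}$, which leaves $O(X)$ possibilities in all. If $a\ne0$, it lets us assume $|2b+1|\le|a|$. The second move and minimality then give $|a|\le|c|$. So $0\le b(b+1)\le |ac|/4$, and $X\ge|ac-b(b+1)|\ge\frac34|ac|$.
\end{proof}

\subsection{The lower bound for prime $m$}\label{prime section}
This subsection is not needed for either upper bound.

\begin{lemma}\label{rigid}
If $P$ and $P'$ are equivalent and have prime determinant $p$, then $P=\pm UP'U^T$ for some $U\in\GL_2(\Z)$. In particular, the minimum of $|v^TPv|$ over nonzero $v\in\Z^2$ depends only on the class of $P$.
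\end{lemma}

\begin{proof}
We saw in Lemma~\ref{invert} that $p$ acts invertibly on $M_P$. Hence $M_P$ is $\Z[1/p]^2$ with $t$ acting by $P^TP^{-1}$. Then $(1-t)^{-1}$ acts by $A=PJ^{-1}$, an integer matrix of trace $1$ and determinant $p$. Define $A'$ likewise. Clearing denominators in an isomorphism $M_{P'}\to M_P$ gives an integer matrix $U$ with $AU=UA'$ and $\det U=\pm p^j$. Among all integer matrices with these two properties, choose one with $j$ least.

Suppose $j>0$. The image of $U$ modulo $p$ is $A$-stable and has dimension at most $1$. The eigenvalues of $A$ modulo $p$ are $0$ and $1$, so one of $AU/p$ and $(1-A)U/p$ is integral. As $\det A=\det(1-A)=p$, this contradicts the choice of $j$. Therefore $\det U=\pm1$, and $P=AJ=\pm AUJU^T=\pm UP'U^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime lower}]
Put $Y=\sqrt X/\log X$. For a prime $q\le Y$, let $\rho_q(m)\in\{0,1,2\}$ be the number of roots $b$ of $b(b+1)+m$ modulo $q$. The function $\rho_q-1$ has period $q$ and mean zero. For $q\ne q'$, the Chinese remainder theorem shows that $(\rho_q-1)(\rho_{q'}-1)$ has mean zero over its period $qq'\le Y^2$. Hence
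\[
\sum_{1\le m\le X}\Bigl(\sum_{q\le Y}(\rho_q(m)-1)\Bigr)^2\le X\pi(Y)+Y^2\pi(Y)^2 .
\]
So $\sum_{q\le Y}\rho_q(m)\ge\pi(Y)/2$ with at most $4X/\pi(Y)+4Y^2\ll X/(\log X)^2$ exceptions. By Chebyshev's bound, $\gg X/\log X$ primes $p\in(Y^2,X]$ are not exceptions.

For such a $p$, at least $\pi(Y)/4$ primes $q\le Y$ have $\rho_q(p)>0$. For each of them choose a root $b$ with $|2b+1|\le q$, and put $c=(p+b(b+1))/q\ge q$. Then $P=[q,b,c]$ has determinant $p$. The minimum in Lemma~\ref{rigid} is $q$, because $v^TPv\ge q(x^2-|xy|+y^2)$. Different $q$ thus give different classes, and $K(p)\ge\pi(Y)/4\gg\sqrt X/(\log X)^2$. Summing over $p$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{prime upper} by Sieving in One Variable}

Once $a$ and $b$ are fixed, the determinant is a linear function of $c$. We therefore need only the following standard bound, in which $\varphi$ is Euler's function. We include its proof.

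\begin{lemma}\label{BT}
Let $a\ne0$ and $r$ be integers, and let $z\ge2$. Among any $N$ consecutive integers $c$, the number for which $|ac+r|$ is prime is at most
\[
\frac{|a|}{\varphi(|a|)}\cdot\frac{N}{\log z}+O(z^4),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
For a prime $\ell\nmid a$, let $f_\ell(c)=-1$ if $\ell\mid ac+r$, and $f_\ell(c)=1/(\ell-1)$ otherwise. This function has mean $0$ and mean square $1/(\ell-1)$. Let $d,e$ run over the squarefree positive integers up to $z$ that are prime to $a$, and put $f_d=\prod_{\ell\mid d}f_\ell$ and $G=\sum_d1/\varphi(d)\ge1$. The product $f_df_e$ is bounded by $1$ in absolute value and has period $de\le z^2$. By the Chinese remainder theorem, its mean is $1/\varphi(d)$ if $d=e$, and $0$ otherwise. Hence
\[
\sum_c\Bigl(\sum_d f_d(c)\Bigr)^2=NG+O(z^4).
\]
The inner sum equals $G$ whenever $|ac+r|$ is a prime greater than $z$, and only $O(z)$ values of $c$ have $|ac+r|\le z$. So our count is at most $N/G+O(z^4)$. Finally, expanding in geometric series gives
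\[
\frac{|a|}{\varphi(|a|)}\,G=\prod_{\ell\mid a}\Bigl(1+\frac1\ell+\dotsb\Bigr)\sum_d\prod_{\ell\mid d}\Bigl(\frac1\ell+\frac1{\ell^2}+\dotsb\Bigr)\ge\sum_{k\le z}\frac1k\ge\log z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime upper}]
By Lemma~\ref{reduce}, it suffices to count the $[a,b,c]\in\mathcal F(X)$ with $|ac-b(b+1)|$ prime. For each $a$ there are at most $2|a|$ values of $b$, and $c$ lies in a range of $O(X/|a|)$ consecutive integers. By Lemma~\ref{BT} with $z=X^{1/10}$, the count is
\[
\ll\sum_{1\le a\le\sqrt{2X}}a\left(\frac{X}{\varphi(a)\log X}+X^{2/5}\right)\ll\frac{X^{3/2}}{\log X}+X^{7/5}\ll\frac{X^{3/2}}{\log X}.
\]
Here we used
\[
\sum_{a\le y}\frac a{\varphi(a)}=\sum_{a\le y}\sum_{d\mid a}\frac{\mu(d)^2}{\varphi(d)}\le y\prod_\ell\Bigl(1+\frac1{\ell(\ell-1)}\Bigr)\ll y.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{aggregate}}

We will show that almost no matrix in $\mathcal F(X)$ is minimal. The next lemma supplies congruence conditions under which the upper left entry can be made smaller.

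\begin{defn}
For a prime $p$ and a primitive vector $v\in\Z^2$, let $\Omega(p,v)\subset\Z^3$ be the set of Seifert matrices $P$ with
\[
Pv\equiv0\pmod p\qquad\text{and}\qquad v^TPv\equiv0\pmod{p^2}.
\]
It is a union of residue classes modulo $p^2$.
\end{defn}

\begin{lemma}\label{key}
Let $p$ be prime, and let $v,w\in\Z^2$ be primitive.
\begin{enumerate}[(i)]
\item The set $\Omega(p,v)$ has density $p^{-3}$ in $\Z^3$.
\item Every nonsingular $P\in\Omega(p,v)$ is equivalent to a Seifert matrix with upper left entry $v^TPv/p^2$.
\item If $\Omega(p,v)$ meets $\Omega(p,w)$, then $p^2\mid\det(v,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in\SL_2(\Z)$, the map $P\mapsto g^TPg$ permutes the residue classes modulo $p^2$, preserves each equivalence class, and carries $\Omega(p,v)$ onto $\Omega(p,g^{-1}v)$. Replacing $(P,v,w)$ by $(g^TPg,g^{-1}v,g^{-1}w)$ changes neither $v^TPv$ nor $\det(v,w)$. So we may assume $v=(1,0)^T$. Then
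\[
\Omega(p,v)=\{[a,b,c]: p^2\mid a,\ p\mid b\},
\]
which proves (i).

For $P=[a,b,c]$ in this set, $p$ divides $\det P=ac-b(b+1)$. We may therefore apply Lemma~\ref{invert} with $g=\left(\begin{smallmatrix}1/p&0\\0&p\end{smallmatrix}\right)$. It shows that $P$, if nonsingular, is equivalent to $[a/p^2,\,b,\,p^2c]$. This proves (ii).

Now suppose that $P$ also lies in $\Omega(p,w)$, where $w=(x,y)^T$. The first entry of $Pw$ is $ax+(b+1)y\equiv y\pmod p$. Hence $p\mid y$, and so $p\nmid x$. Then $0\equiv w^TPw\equiv(2b+1)xy\pmod{p^2}$. Since $p\nmid(2b+1)x$, it follows that $p^2$ divides $y=\det(v,w)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aggregate}]
Fix $0<\epsilon<1$. For each prime $p$, let $V_p$ be the set of primitive vectors with both coordinates in $[1,k]$, where $k=\lfloor\epsilon p/3\rfloor$. Then $|V_p|\ge k^2-\sum_{d\ge2}(k/d)^2\ge k^2/3$. Let $\Omega_p=\bigcup_{v\in V_p}\Omega(p,v)$. Distinct $v,w\in V_p$ satisfy $0<|\det(v,w)|<p^2$, so this union is disjoint by Lemma~\ref{key}(iii). By part (i), its density is $\delta_p=|V_p|/p^3$, which is $\gg\epsilon^2/p$ for $p\ge3/\epsilon$. Therefore
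\begin{equation}\label{diverge}
\sum_p\delta_p=\infty.
\end{equation}

By Lemma~\ref{reduce}, it suffices to count the minimal matrices $P=[a,b,c]$ in $\mathcal F(X)$. Each value of $a$ occurs at most $8X$ times, so at most $16\epsilon X^{3/2}$ of them have $|a|\le\epsilon\sqrt X$.

Suppose instead that $|a|>\epsilon\sqrt X$. Then $|2b+1|\le|a|\le|c|\le H$, where $H=2\sqrt X/\epsilon$. For every prime $p$ and every $v\in V_p$, we get
\[
\frac{|v^TPv|}{p^2}\le3H\Bigl(\frac\epsilon3\Bigr)^2=\frac23\,\epsilon\sqrt X<|a|.
\]
Since $P$ is minimal, Lemma~\ref{key}(ii) shows that $P\notin\Omega(p,v)$. Thus $P$ is an integer point of the cube $[-H,H]^3$ that lies in no $\Omega_p$.

The sets $\Omega_p$ do not depend on $X$. For fixed $z$, the Chinese remainder theorem shows that the proportion of integer points of the cube avoiding $\Omega_p$ for all $p\le z$ tends to $\prod_{p\le z}(1-\delta_p)$ as $X\to\infty$. Consequently
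\[
\limsup_{X\to\infty}\frac{T(X)}{X^{3/2}}\le16\epsilon+\frac{64}{\epsilon^{3}}\prod_{p\le z}(1-\delta_p).
\]
By \eqref{diverge}, the product tends to $0$ as $z\to\infty$. So the left side is at most $16\epsilon$ for every $\epsilon\in(0,1)$, and hence is $0$.
\end{proof}

\end{document}
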